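\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NM}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Nonlinear Subharmonic Stability and Subcritical Transition for Spatially Periodic Navier--Stokes Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
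\maketitle

\begin{abstract}
We study steady, spatially periodic solutions of the forced incompressible Navier--Stokes equations in a box that is $N$ periods wide. The classical criteria for their nonlinear stability, both local and global, degenerate as $N\to\infty$. We show that the local theory can be made uniform in $N$ and that the global theory cannot. For every planar flow, and every parity-invariant three-dimensional flow, diffusive spectral stability implies nonlinear stability in a scale-critical norm, with constants independent of $N\le\infty$. For parity-invariant flows we also justify the nonlinear eddy viscosity equation. On the other hand, we construct planar flows of arbitrarily small Reynolds number that are linearly stable in every box, but coexist in a large box with a second steady solution at distance $O(1/N)$. For these flows the dimension of the global attractor grows at least like the area. Hence no Reynolds number based on the forcing period alone guarantees uniqueness in the plane, and the order $1/N$ of our stability threshold is optimal.
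\end{abstract}

\section{Introduction}\label{S:intro}

This paper is concerned with the dynamics near spatially periodic steady solutions of the Navier--Stokes equations
\begin{equation}\label{e:NS}
\partial_tu+\PP\dv(u\otimes u)=\Delta u+F,\qquad \dv u=0,
\end{equation}
in dimension $d=2$ or $3$. Here $\PP$ is the Leray projection, and the force $F$ is smooth, steady, solenoidal, $2\pi$-periodic and of zero mean. We call a $2\pi$-periodic steady solution $\phi$ of zero mean a \emph{laminar flow}. Its size is the Reynolds number based on the forcing period. Every smooth, solenoidal, $2\pi$-periodic field of zero mean is a laminar flow for exactly one force. Such flows describe an array of eddies in a container much larger than a single eddy. As the container we take
\[
\T_N=(\R/2\pi N\Z)^d\quad(N\in\NM),\qquad \T_\infty=\R^d,
\]
and, unless stated otherwise, velocity fields on a torus have zero mean.

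The study of \eqref{e:NS} for large $N$ began with the work of Meshalkin and Sinai \cite{MS} on the Kolmogorov flow $(R\sin x_2,0)$, which is destabilized by long waves once $R>\sqrt2$. For general $\phi$, formal expansions predict that long waves feel the eddies through a few effective coefficients. At first order there is the anisotropic kinetic alpha (AKA) effect of Frisch, She and Sulem \cite{FSS}. It vanishes when $\phi$ is \emph{parity-invariant}, meaning that $\phi(-x)=-\phi(x)$. One then finds an eddy viscosity \cite{Si,DF} and a modified quadratic nonlinearity \cite{GVF}. Rigorous work has mostly addressed the linearized problem (see \cite{CDMV} and its references) or shear flows near their threshold \cite{Sch99}. Global stability beyond the reach of the energy method has been verified by computation for particular flows in fixed domains \cite{FGC,DCG}.

A perturbation $v=u-\phi$ satisfies
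\begin{equation}\label{e:pert}
\partial_tv=\cL v-\PP\dv(v\otimes v),\qquad
\cL v=\Delta v-\PP\dv(\phi\otimes v+v\otimes\phi).
\end{equation}
For $\xi\ne0$ in $\cZ=[-\frac12,\frac12)^d$, let $\cL_\xi=e^{-i\xi\cdot x}\cL e^{i\xi\cdot x}$ act on the $2\pi$-periodic fields $w$ with $(\nabla+i\xi)\cdot w=0$. Let $\cL_0$ be the restriction of $\cL$ to solenoidal $2\pi$-periodic fields of zero mean.

\begin{definition}\label{D:stab}
A laminar flow $\phi$ is \emph{diffusively spectrally stable} if
\begin{enumerate}
\item[(i)] the spectrum of $\cL_0$ lies in $\{\Re\lambda<0\}$;
\item[(ii)] for some $\theta>0$ and all $\xi\in\cZ\setminus\{0\}$, the spectrum of $\cL_\xi$ lies in $\{\Re\lambda\le-\theta|\xi|^2\}$.
\end{enumerate}
\end{definition}

For small $\xi$, condition (ii) expresses positivity of the eddy viscosity. In a fixed box, the energy method \cite{Se} and the linearization principle \cite{Y} give the following.

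\begin{theorem}[\cite{Se,Y}]\label{T:classical}
Fix $N\in\NM$. If $\|\phi\|_{L^\infty}<1/N$, then every strong solution on $\T_N$ approaches $\phi$ exponentially in $L^2$. If $\phi$ is diffusively spectrally stable, then it attracts an $H^1(\T_N)$-neighborhood of itself, of some radius $\eps_N>0$.
\end{theorem}

Neither statement survives the limit $N\to\infty$. The first relies on the Poincar\'e constant of the box, and the second on a spectral gap of order $N^{-2}$. This raises two questions which, to our knowledge, have remained open.
\begin{enumerate}
\item[(A)] Does spectral stability imply nonlinear stability uniformly in $N$, and for perturbations of what size?
\item[(B)] Is there a Reynolds number, independent of $N$, below which every laminar flow is globally stable, or at least is the only steady solution?
\end{enumerate}
Question (B) is of interest mainly in the plane. In three dimensions the AKA effect can destabilize flows of small Reynolds number, whereas every small planar flow is linearly stable in every box (Lemma \ref{L:small}). Our first result answers (A). We write
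\[
\alpha=\tfrac12-\tfrac d8 .
\]

\begin{theorem}[Uniform Nonlinear Stability]\label{T:stab}
Let $\phi$ be diffusively spectrally stable, and parity-invariant if $d=3$. There are $\eps_0,\theta_1,C>0$ with the following property. For every $N\in\NM\cup\{\infty\}$ and every solenoidal $v_0\in H^{d/2-1}(\T_N)$ with $\|v_0\|_{\dot H^{d/2-1}(\T_N)}\le\eps_0$, equation \eqref{e:pert} has a global mild solution with $v(0)=v_0$, and for all $t>0$
\begin{align*}
\|v(t)\|_{L^2(\T_N)}&\le Ce^{-\theta_1t/N^2}\|v_0\|_{L^2(\T_N)},\\
\|v(t)\|_{L^4(\T_N)}&\le Ct^{-\alpha}e^{-\theta_1t/N^2}\|v_0\|_{\dot H^{d/2-1}(\T_N)}.
\end{align*}
The constants are uniform over any $C^\infty$-compact set of such flows with a common $\theta$.
\end{theorem}

The norms here are not normalized by volume. In the plane, the theorem thus admits all perturbations of amplitude at most $c/N$. Our main result shows that this order cannot be improved, and that the answer to (B) is negative.

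\begin{theorem}[Subcritical Transition at Arbitrarily Small Reynolds Number]\label{T:main}
Let $d=2$. There is a finite-dimensional space $\mathcal P$ of solenoidal trigonometric polynomials of zero mean with the following property. For every $\eps>0$ there are $N_0$, $C$ and a convergent sequence $(\phi_N)_{N\ge N_0}$ in $\mathcal P$ with $\|\phi_N\|_{L^\infty}\le\eps$ such that, if $F_N$ denotes the force of $\phi_N$, then for every $N\ge N_0$:
\begin{enumerate}
\item[(i)] $\phi_N$ is diffusively spectrally stable with $\theta=\frac14$, as is the limit of the sequence;
\item[(ii)] equation \eqref{e:NS} with force $F_N$ has a smooth steady solution $u_N$ on $\T_N$, of zero mean, with
\[
0<\|u_N-\phi_N\|_{L^\infty}\le C/N;
\]
\item[(iii)] $u_N$ is linearly unstable, and there is $c_N>0$ such that for all $n\in\NM$ the global attractor of \eqref{e:NS} on $\T_{nN}$ with force $F_N$ has Hausdorff dimension at least $c_Nn^2$.
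\end{enumerate}
\end{theorem}

\begin{remark}
Since $\mathcal P$ does not depend on $\eps$, the forces are $O(\eps)$ in every $C^k$ norm. By Theorems \ref{T:stab} and \ref{T:main}, the largest $L^\infty$ ball about $\phi_N$ contained in its basin of attraction on $\T_N$ has radius between $c/N$ and $C/N$. The lower bound in (iii) matches, up to the logarithm, the upper bound of order $n^2(\log n)^{1/3}$ of Constantin, Foias and Temam \cite{CFT}. Earlier lower bounds of this order \cite{Liu} count the unstable modes of the laminar flow, and here it has none.
\end{remark}

Both theorems reflect the way in which the eddies respond to a mean flow. Under Definition \ref{D:stab}(i), the implicit function theorem provides, for each small $U\in\R^d$, a unique $2\pi$-periodic steady solution $u^U$ near $\phi$ with the same force and with mean $U$. Writing $\langle\cdot\rangle$ for the cell average, we expand
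\begin{equation}\label{e:Sigma}
\begin{aligned}
u^U&=\phi+(I+W(x))U+O(|U|^2),\qquad WU=\cL_0^{-1}(U\cdot\nabla\phi),\\
\Sigma(U)&:=\langle u^U\otimes u^U\rangle=\Sigma(0)+\Sigma_1U+\Sigma_2(U,U)+O(|U|^3).
\end{aligned}
\end{equation}
For parity-invariant flows, the equation predicted in \cite{DF,GVF} for long waves of amplitude $1/N$ is
\begin{equation}\label{e:eddy}
\partial_tV=\mathcal EV-\PP\dv\Sigma_2(V,V),\qquad\dv V=0,
\end{equation}
where the eddy viscosity $\mathcal E$ is the second-order Fourier multiplier defined in \eqref{e:E} below. We justify it for data of any size.

\begin{theorem}[Validity of the Eddy Viscosity Equation]\label{T:eddy}
Let $\phi$ be parity-invariant and diffusively spectrally stable, and let $V$ be a smooth solution of \eqref{e:eddy} on $\T_1\times[0,T]$. For large $N$, the solution $v^N$ of \eqref{e:pert} on $\T_N$ with data $N^{-1}V(x/N,0)$ exists on $[0,N^2T]$, and for each $t\in(0,T]$
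\[
\big\|Nv^N(N\cdot,N^2t)-(I+W(N\cdot))V(\cdot,t)\big\|_{L^4(\T_1)}\to0\qquad\text{as }N\to\infty.
\]
\end{theorem}

Theorems \ref{T:stab} and \ref{T:eddy} rest on a Bloch decomposition of $e^{t\cL}$, as in the diffusive stability theory of Taylor vortices \cite{Sch98} and of periodic waves of viscous conservation laws \cite{OZ}. The pressure makes $\cL_\xi$ discontinuous at $\xi=0$, so we work in polar coordinates. Uniformity in $N$ comes from comparing sums over Bloch frequencies with integrals, a device due to Haragus, Johnson and Perkins \cite{HJP}; see also \cite{JP}. The nonlinear iteration is Kato's \cite{K84}.

The difficulty in Theorem \ref{T:main} is that $\Sigma_2(U,U)$ is then a tiny perturbation of $U\otimes U$, which conserves energy. We suppress this dominant term by a resonance. In the plane the AKA effect is purely dispersive, and it confines steady long waves to at most three directions. We arrange that these directions form a nearly equilateral triad, on which $U\otimes U$ almost does not act. What remains is a viscous three-wave system of the type introduced by Majda and Rosales \cite{MR}. The chiral part of $\Sigma_2$, identified in \cite{GVF}, allows us to make this triad explosive in the sense of \cite{Cr}, and viscosity balances the explosive growth at amplitude $1/N$.

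Section \ref{S:prelim} contains the linear estimates. Theorems \ref{T:stab}, \ref{T:eddy} and \ref{T:main} are proved in Sections \ref{S:stab}, \ref{S:eddy} and \ref{S:sharp}, respectively, with the construction of the required small flows deferred to the Appendix. Section \ref{S:open} records what is left open.

\section{Preliminaries}\label{S:prelim}

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $N$, $\xi$ and $t$.

\subsection{Floquet--Bloch Theory in Polar Coordinates}\label{S:bloch}

Let $\cZ_N=\cZ\cap N^{-1}\Z^d$, with the measure $d\xi$ that gives mass $N^{-d}$ to each point, and let $\cZ_\infty=\cZ$ with Lebesgue measure. For $f$ on $\T_N$ put $\hat f(k)=\int fe^{-ik\cdot x}dx$ and $\check f(\xi)=(\hat f(\xi+n))_{n\in\Z^d}$. We identify a sequence with the $2\pi$-periodic function having these Fourier coefficients. The Hausdorff--Young inequality gives
\begin{equation}\label{e:HY}
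\|f\|_{L^q}\lesssim\|\check f\|_{L^{q'}(\cZ_N;\ell^1)},\qquad
\|\check f\|_{L^{p'}(\cZ_N;\ell^\infty)}\lesssim\|f\|_{L^p},\qquad 1\le p\le2\le q\le\infty .
\end{equation}
On the cube of side $1/N$ centered at $\xi\in\cZ_N\setminus\{0\}$ we have $|\xi'|\le2|\xi|$. Comparing sums with integrals as in \cite{HJP}, we obtain, for fixed $c>0$ and $0\le s<d$,
\begin{equation}\label{e:sum}
\int_{\cZ_N\setminus\{0\}}|\xi|^{-s}e^{-c|\xi|^2t}\,d\xi
\lesssim\int_{\R^d}|\xi'|^{-s}e^{-c|\xi'|^2t/4}\,d\xi'\lesssim t^{(s-d)/2}.
\end{equation}

Write $\xi=\rho\omega$ with $|\omega|=1$, and set $k_n=n+\rho\omega$. Let $\PP_k$ be the orthogonal projection onto the complement of $k$. For a symmetric tensor $f$ and a vector field $z$ define
\[
(Df)_n=i\PP_{k_n}(f_nk_n)\quad(n\ne0),\qquad(Df)_0=i\rho\,\PP_\omega(f_0\omega),
\]
\[
(Lz)_n=-|k_n|^2z_n-\big(D(\phi\otimes z+z\otimes\phi)\big)_n .
\]
The operators $D$ and $L$ depend smoothly on $(\rho,\omega)$ for $|\rho|<1$, including $\rho=0$. On each Sobolev space $H^s$, the operator $L$ is a first-order perturbation of the Laplacian. It is therefore sectorial with compact resolvent, and $e^{tL}$ is smoothing, uniformly for $\rho\omega\in\overline{\cZ}$.

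Call $z$ \emph{solenoidal} if $\omega\cdot z_0=0$ and $k_n\cdot z_n=0$ for $n\ne0$. The solenoidal sequences contain the range of $D$ and form an invariant subspace, on which $L=\cL_{\rho\omega}$ when $\rho>0$. On the quotient by this subspace, $L$ has the eigenvalues $-|k_n|^2$.

\subsection{Critical Modes and Semigroup Estimates}

In this subsection $\phi$ satisfies the hypotheses of Theorem \ref{T:stab}. Each compactness argument below remains valid if $\phi$ is included among the parameters. This gives the uniformity in $\phi$ claimed in that theorem.

\begin{lemma}[Critical Modes]\label{L:crit}
There are $\rho_0,\theta_0>0$ and, for $|\rho|\le\rho_0$, spectral projections $\Pi(\rho,\omega)$ of $L$ of rank $d$, smooth as maps $H^{-3}\to H^2$, with the following properties. Set $\Pi=0$ for $\rho>\rho_0$.
\begin{enumerate}
\item[(i)] $\Pi(0,\omega)z=(I+W)z_0$, and $\|\Pi D\|_{\ell^\infty\to\ell^1}\lesssim|\rho|$.
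\item[(ii)] $\|e^{tL}(I-\Pi)\|_{H^{-3}\to H^2}\lesssim e^{-\theta_0t}$ for $t\ge1$, $\rho\ge0$ and $\rho\omega\in\overline\cZ$.
\item[(iii)] If $\phi$ is parity-invariant, then $\rho^{-2}L\Pi$ extends continuously to $\rho=0$.
\item[(iv)] $\|e^{tL}\Pi z\|_{\ell^1}\lesssim e^{-\theta_0\rho^2t}\|\Pi z\|_{\ell^1}$ for $t\ge0$ and solenoidal $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $\ell^\infty\subset H^{-2}$ and $H^2\subset\ell^1$. At $\rho=0$ we have $(Lz)_0=0$, and on $\{z_0=0\}$ the spectrum of $L$ lies in $\{\Re\lambda<0\}$ by Definition \ref{D:stab}(i). Thus $0$ is a semisimple eigenvalue of multiplicity $d$, with the stated projection. Perturbation theory \cite{Kato} gives $\Pi$. Since $\Pi D=0$ at $\rho=0$, part (i) follows. The spectrum of $L$ on $\ker\Pi$ lies uniformly to the left of the imaginary axis, by continuity for small $\rho$ and by Definition \ref{D:stab}(ii) otherwise. Uniform sectoriality, compactness of the parameter set and smoothing give (ii).

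For (iii), let $(\mathcal Rz)_n=z_{-n}$. Parity gives $L(-\rho,\omega)=\mathcal RL(\rho,\omega)\mathcal R$. At $\rho=0$ we also have $\mathcal R\Pi=\Pi\mathcal R=\Pi$ and $L\Pi=\Pi L=0$. Hence $\partial_\rho(\Pi L\Pi)=\Pi(\partial_\rho L)\Pi=0$ there, and (iii) follows from Taylor's formula.

If $d=2$, then $\Pi$ has rank one on the solenoidal subspace, because it has rank one on the quotient. So $L$ acts on $\Pi z$ as a scalar of real part at most $-\theta\rho^2$, which is (iv). If $\phi$ is parity-invariant, then $\rho^{-2}L$ restricted to the range of $\Pi$ is a compact family of operators on $d$-dimensional spaces. Their eigenvalues have real part at most $-\min(\theta,1)$, so their exponentials decay uniformly. This again gives (iv), after decreasing $\theta_0$.
\end{proof}

\begin{proposition}\label{P:lin}
Let $\theta_1=\theta_0/4$. For all $N\le\infty$, $t>0$, solenoidal $v_0$ and symmetric $f$,
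\begin{align}
\|e^{t\cL}v_0\|_{L^2}&\lesssim e^{-\theta_1t/N^2}\|v_0\|_{L^2},\label{e:lin1}\\
\|e^{t\cL}v_0\|_{L^4}&\lesssim t^{-\alpha}e^{-\theta_1t/N^2}\|v_0\|_{\dot H^{d/2-1}},\label{e:lin2}\\
\|e^{t\cL}\PP\dv f\|_{L^q}&\lesssim t^{\alpha-1}e^{-\theta_1t/N^2}\|f\|_{L^p},\qquad(p,q)=(2,4),\ (\tfrac43,2).\label{e:lin3}
\end{align}
\end{proposition}

\begin{proof}
Without the exponential factors, these bounds are standard for $e^{t\Delta}$, and their constants do not depend on $N$ by scaling. Also $\|e^{t\Delta}\PP\dv\|_{L^q\to L^q}\lesssim t^{-1/2}$. Since $\phi$ is bounded, Duhamel's formula and the singular Gronwall inequality \cite{He} prove the proposition for $t\le1$.

Let $t\ge1$ and $\xi\ne0$. By Lemma \ref{L:crit}, for solenoidal $z$,
\begin{align*}
\|e^{tL}z\|_{\ell^1}&\lesssim e^{-\theta_0|\xi|^2t}\|z\|_{\ell^\infty},\\
\|e^{tL}Df\|_{\ell^1}&\lesssim\big(|\xi|e^{-\theta_0|\xi|^2t}+e^{-\theta_0t}\big)\|f\|_{\ell^\infty}
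\lesssim t^{-1/2}e^{-2\theta_1|\xi|^2t}\|f\|_{\ell^\infty}.
\end{align*}
Moreover $e^{-2\theta_1|\xi|^2t}\le e^{-\theta_1t/N^2}e^{-\theta_1|\xi|^2t}$. On a torus the fiber $\xi=0$ contributes a term of order $e^{-\theta_0t}$, since fields of zero mean lie in $\ker\Pi$ there. Now \eqref{e:lin1} follows from \eqref{e:HY}. For \eqref{e:lin3} we also use H\"older's inequality in $\xi$: by \eqref{e:sum}, the Gaussian has $L^4$ norm $O(t^{-d/8})$. For \eqref{e:lin2} we first use $|\xi+n|\ge|\xi|$ to write
\[
\|\check v_0(\xi)\|_{\ell^\infty}\le|\xi|^{1-d/2}\,\big\|(|\xi+n|^{d/2-1}\hat v_0(\xi+n))_n\big\|_{\ell^2},
\]
and then apply \eqref{e:sum} with $s=2d-4$.
\end{proof}

\section{Nonlinear Stability to Localized and Subharmonic Perturbations}\label{S:stab}

\begin{proof}[Proof of Theorem \ref{T:stab}]
We solve
\[
v=e^{t\cL}v_0-\mathcal N(v,v),\qquad
\mathcal N(v,w)(t)=\frac12\int_0^te^{(t-s)\cL}\PP\dv(v\otimes w+w\otimes v)(s)\,ds,
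\]
using the norms
\[
\|v\|_*=\sup_{t>0}t^\alpha e^{\theta_1t/N^2}\|v(t)\|_{L^4},\qquad
\|v\|_{**}=\sup_{t>0}e^{\theta_1t/N^2}\|v(t)\|_{L^2}.
\]
Since $0<\alpha<\frac12$, we have $\int_0^t(t-s)^{\alpha-1}s^{-2\alpha}ds\lesssim t^{-\alpha}$ and $\int_0^t(t-s)^{\alpha-1}s^{-\alpha}ds\lesssim1$. The two cases of \eqref{e:lin3} and H\"older's inequality therefore give
\[
\|\mathcal N(v,w)\|_*\lesssim\|v\|_*\|w\|_*,\qquad
\|\mathcal N(v,w)\|_{**}\lesssim\|v\|_*\|w\|_{**}.
\]
By \eqref{e:lin2} and the first bound, the Picard iterates converge in $\|\cdot\|_*$ and satisfy $\|v\|_*\lesssim\|v_0\|_{\dot H^{d/2-1}}$, provided $\eps_0$ is small. This smallness does not depend on $N$. By \eqref{e:lin1} and the second bound, the iterates also satisfy $\|v\|_{**}\lesssim\|v_0\|_{L^2}$, and this passes to the limit.
\end{proof}

\section{Long-Wave Dynamics and the Eddy Viscosity Equation}\label{S:eddy}

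Let $\phi$ be as in Theorem \ref{T:eddy}. By Lemma \ref{L:crit}(iii) we may define matrices $E(\omega)$ and a multiplier $\mathcal E$ by
\begin{equation}\label{e:E}
\lim_{\rho\to0}\rho^{-2}L\Pi\,U=(I+W)E(\omega)U,\qquad
\mathcal E(Ue^{im\cdot x})=|m|^2E(m/|m|)Ue^{im\cdot x}.
\end{equation}
The matrix $E(\omega)$ preserves the complement of $\omega$, since $L\Pi$ preserves solenoidal sequences.

For a smooth $2\pi$-periodic symmetric tensor $f$, put
\[
w_f=\cL_0^{-1}\PP\dv f,\qquad\Theta(f)=\langle f+\phi\otimes w_f+w_f\otimes\phi\rangle .
\]
The term of order $|U|^2$ in $u^U$ is $w_f$ with $f=(I+W)U\otimes(I+W)U$. Hence
\begin{equation}\label{e:Theta}
\Sigma_2(U,U)=\Theta\big((I+W)U\otimes(I+W)U\big).
\end{equation}
The sequence $Df-Lw_f$ is smooth in $\rho$ and vanishes at $\rho=0$. Its zeroth entry is $i\rho\,\PP_\omega(\Theta(f)\omega)$. Since $\Pi Lw_f=O(\rho^2)$, Lemma \ref{L:crit}(i) yields
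\begin{equation}\label{e:PiD}
\rho^{-1}\Pi Df\to(I+W)\,i\PP_\omega(\Theta(f)\omega)\qquad\text{as }\rho\to0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:eddy}]
The field $\tilde v(x,t)=Nv^N(Nx,N^2t)$ on $\T_1$ solves
\[
\tilde v(t)=H_N(t)V(0)-\int_0^tG_N(t-s)(\tilde v\otimes\tilde v)(s)\,ds,
\]
where $H_N$ and $G_N$ are the rescalings of $e^{t\cL}$ and $e^{t\cL}\PP\dv$. The bounds of Proposition \ref{P:lin} are scale invariant. In particular $\|G_N(t)\|_{L^2\to L^4}\lesssim t^{\alpha-1}$, and $\tilde v$ exists as long as it stays bounded in $L^4$. Since $V(0)$ is smooth, applying Lemma \ref{L:crit} to each Fourier mode shows that $H_N(t)V(0)$ is bounded in $L^\infty$, uniformly in $N$ and $t$.

Let $Y_N=I+W(N\cdot)$. Fix $t>0$ and $m\in\Z^d\setminus\{0\}$, and take $\rho\omega=m/N$. Then
\[
e^{N^2tL}=\exp\big(t|m|^2\rho^{-2}L\Pi\big)\Pi+O(e^{-\theta_0N^2t}).
\]
By \eqref{e:E} and \eqref{e:PiD}, for $g=e^{im\cdot x}$ and $U\perp m$ we have, in $L^4$,
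\[
H_N(t)(gU)-Y_Ne^{t\mathcal E}(gU)\to0,\qquad
G_N(t)\big(gf(N\cdot)\big)-Y_Ne^{t\mathcal E}\PP\dv\big(g\Theta(f)\big)\to0 .
\]
The second limit also holds for $g=1$, by Lemma \ref{L:crit}(i) and (ii). By density and the uniform bounds, the first limit extends to $V(0)$ and the second to all smooth $g$.

The tensor $Y_NV\otimes Y_NV$ is a finite sum of terms $gf(N\cdot)$. By \eqref{e:Theta}, Duhamel's formula for \eqref{e:eddy} and dominated convergence, the residual
\[
r_N(t)=Y_NV(t)-H_N(t)V(0)+\int_0^tG_N(t-s)(Y_NV\otimes Y_NV)(s)\,ds
\]
is uniformly bounded in $L^4$ and tends to zero for each $t\in(0,T]$. Put $h=\tilde v-Y_NV+r_N$. As long as $\|h\|_{L^4}\le1$,
\[
\|h(t)\|_{L^4}\lesssim\int_0^t(t-s)^{\alpha-1}\big(\|h(s)\|_{L^4}+\|r_N(s)\|_{L^4}\big)\,ds .
\]
The contribution of $r_N$ tends to zero uniformly on $[0,T]$, by H\"older's inequality and dominated convergence. The singular Gronwall inequality and continuation give $\sup_{[0,T]}\|h\|_{L^4}\to0$, which proves the theorem.
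\end{proof}

\section{Sharpness of the Local Theory}\label{S:sharp}

From now on $d=2$ and $k^\perp=(-k_2,k_1)$. For a periodic function $f=\sum f_ke^{ik\cdot x}$ we use the Wiener norm $|f|_1=\sum|f_k|$. It is submultiplicative and does not depend on the period. The AKA effect enters through the real cubic form
\[
\Omega(\omega)=\omega^\perp\cdot(\Sigma_1\omega^\perp)\omega .
\]

\subsection{Spectral Stability of Small Flows}

For $|k|\ge\frac12$ and $\Re\lambda\ge-\frac18$, the symbol
\[
K_\lambda(k)f=-i(\lambda+|k|^2)^{-1}\PP_k(fk)
\]
is bounded, together with its derivatives. Let $|\phi|_1$ be small, $\xi\in\overline\cZ$ and $U\in\C^2$. The system
\[
z_0=U,\qquad z_n=K_\lambda(\xi+n)(\phi\otimes z+z\otimes\phi)_n\quad(n\ne0)
\]
is uniquely solved in $\ell^1$ by a Neumann series. Put $S_1(\xi,\lambda)U=(\phi\otimes z+z\otimes\phi)_0$. This symbol is smooth in $(\xi,\lambda,\phi)$. Since $\phi$ is real and has zero mean,
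\begin{equation}\label{e:S1}
|S_1|+|\nabla_{\xi,\lambda}S_1|\lesssim|\phi|_1^2,\qquad S_1(0,0)=\Sigma_1,\qquad S_1(-\xi,0)=\overline{S_1(\xi,0)} .
\end{equation}

\begin{lemma}\label{L:small}
If $|\phi|_1$ is small enough, then $\phi$ is diffusively spectrally stable with $\theta=\frac14$.
\end{lemma}

\begin{proof}
Since $|\xi|^2\le\frac12$, we need only consider eigenvalues with $\Re\lambda\ge-\frac18$. The eigenfunction solves the system above, so $z_0\ne0$. This rules out such eigenvalues for $\cL_0$. For $\xi=\rho\omega\ne0$ we may take $z_0=\omega^\perp$, and the remaining equation is
\[
\lambda+\rho^2+i\rho\,\omega^\perp\cdot\big(S_1(\xi,\lambda)\omega^\perp\big)\omega=0 .
\]
Thus $|\lambda|\lesssim\rho$, and then $\lambda=-i\rho\Omega(\omega)-\rho^2+O(|\phi|_1^2\rho^2)$ by \eqref{e:S1}.
\end{proof}

\subsection{Reduction to a Resonant Triad}

A \emph{triad} is a non-collinear triple of vectors $m_1,m_2,m_3$ with sum zero. With $\omega_j=m_j/|m_j|$ and $\{j,k,l\}=\{1,2,3\}$, its coefficients of self-interaction and cross-interaction are
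\[
b_j=\omega_j^\perp\cdot\Sigma_2(\omega_j^\perp,\omega_j^\perp)\omega_j,\qquad
c_j=2\,\omega_j^\perp\cdot\Sigma_2(\omega_k^\perp,\omega_l^\perp)\omega_j .
\]
We need flows for which
\begin{equation}\label{e:triad}
\Omega\not\equiv0,\qquad\Omega(\omega_1)=\Omega(\omega_2)=\Omega(\omega_3)=0,\qquad b_1=b_2=0,\qquad b_3,c_1,c_2,c_3>0 .
\end{equation}

\begin{proposition}\label{P:real}
There is a finite-dimensional space $\mathcal P$ of solenoidal trigonometric polynomials of zero mean with the following property. For every $\eps>0$ there are a triad in $\Z^2$ and a smooth family $\phi^\tau\in\mathcal P$, defined for $\tau$ near $0$ in $\R^2$, such that $|\phi^\tau|_1<\eps$, the flow $\phi^0$ satisfies \eqref{e:triad}, and $\phi^\tau$ has
\[
\big(\Omega(\omega_1),\Omega(\omega_2),\Omega(\omega_3)\big)=(\tau_1,\tau_2,0).
\]
\end{proposition}

The proof is given in the Appendix. Fix such a family with $\eps$ small, and take $\phi=\phi^{\gamma/N}$ with $\gamma$ in a bounded subset of $\R^2$. The parameter $\gamma$ will be used to keep the large-scale pattern from drifting. We set $\gamma_3=0$.

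A steady perturbation on $\T_N$ solves
\[
\Delta v=\PP\dv\mathcal Q(v),\qquad\mathcal Q(v)=\phi\otimes v+v\otimes\phi+v\otimes v .
\]
Let $P$ be the projection onto the frequencies $|k|<\frac12$, and write $v=V+w$ with $V=Pv$. The equation for $w$ is $w=K_0(I-P)\mathcal Q(V+w)$. For small $|V|_1$ it has a unique small solution $w(V)$, analytic in $(V,\phi)$ with bounds independent of $N$, and $|w(V)|_1\lesssim|V|_1$. Expand
\[
P\mathcal Q(V+w(V))=S_1V+S_2(V,V)+S_3(V),\qquad|S_3(V)|_1\lesssim|V|_1^3 .
\]
Here $S_1$ is the multiplier with symbol $S_1(\xi,0)$. The bilinear map $S_2$ is bounded uniformly in $N$. It sends exponentials of frequencies $|\xi|,|\xi'|<\frac14$ to an exponential of frequency $\xi+\xi'$, with a coefficient continuous in $(\xi,\xi',\phi)$. At $\xi=\xi'=0$ this coefficient is $\Sigma_2$, because for constant $V=U$ the construction produces $u^U$.

Let $X$ be the space of real solenoidal fields $Z$ of zero mean on $\T_1$ with norm $\sum|m|^{1/2}|Z_m|$. For $Z\in X$ put
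\[
V=N^{-1}P\big(Z(\cdot/N)\big),\qquad Q_N(Z,\gamma)=N^2\big(S_2(V,V)+S_3(V)\big)(N\cdot).
\]
With $\omega=m/|m|$, the equation for $V$ becomes
\begin{equation}\label{e:red}
Z_m=-\frac i{\delta_N(m)}\PP_m\big(Q_N(Z,\gamma)_m\,\omega\big),\qquad
\delta_N(m)=|m|+iN\omega^\perp\cdot\big(S_1(m/N,0)\omega^\perp\big)\omega,
\end{equation}
for $0<|m|<N/2$. We require $Z_m=0$ for $|m|\ge N/2$, and write the whole system as $Z=T_N(Z,\gamma)$.

By \eqref{e:S1} we have $\Re\delta_N(m)\ge|m|/2$ and $|\nabla_\gamma\delta_N|\lesssim1$. A nonzero cubic form vanishes on at most three lines, so $1/\delta_N(m)\to0$ unless $m$ lies on one of the lines $\R m_j$. If $m$ is a positive multiple of $m_j$, then
\[
\delta_N(m)\to\nu_j|m|+i\gamma_j,\qquad
\nu_j=1+i\,\partial_\rho\big[\omega_j^\perp\cdot(S_1(\rho\omega_j,0)\omega_j^\perp)\omega_j\big]_{\rho=0},
\]
where $S_1$ is evaluated at $\phi^0$. Again by \eqref{e:S1}, $\nu_j$ is real and $\nu_j\ge\frac12$. Define $T_\infty$ by inserting these limits into \eqref{e:red} and replacing $Q_N$ by the form $\Sigma_2(Z,Z)$ of $\phi^0$.

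\begin{lemma}\label{L:conv}
$T_N\to T_\infty$ in $C^1$ on bounded subsets of $X\times\R^2$, and the derivative of $T_\infty$ at each point is compact.
\end{lemma}

\begin{proof}
Consider the quadratic part of $Q_N$ as a bilinear map from $X$ to the Wiener algebra. On pairs of frequencies of size at most $M$ it converges to $\Sigma_2$. All other pairs contribute $O(M^{-1/2})$ to its norm, uniformly in $N$. So it converges in norm. The remainder in $Q_N$, its derivative, and $\nabla_\gamma Q_N$ are $O(1/N)$. The multipliers $|m|^{1/2}/\delta_N(m)$ and their $\gamma$-derivatives converge for each $m$ and are $O(|m|^{-1/2})$. Hence they converge uniformly in $m$, and the limit multiplier is compact.
\end{proof}

\subsection{The Limit Problem}

Any solution of $Z=T_\infty(Z,\gamma)$, or of its linearization, is a sum of three shear flows,
\[
Z=\sum_{j=1}^3a_j(m_j\cdot x)\,\omega_j^\perp .
\]
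Here $a_j(y)$ has zero mean and period $2\pi g_j$, where $g_j$ is the greatest common divisor of the entries of $m_j$. We denote its Fourier coefficients by $\hat a_j(\ell)$. For nonzero $\ell',\ell''$, the frequency $\ell'm_k+\ell''m_l$ equals $\ell m_j$ exactly when $\ell'=\ell''=-\ell$. So, modulo additive constants, the limit equation is
\[
\nu_j|m_j|a_j'=\gamma_ja_j+b_ja_j^2+c_j\,a_k\star a_l,\qquad
\widehat{a_k\star a_l}(\ell):=\hat a_k(-\ell)\hat a_l(-\ell).
\]
Since all $c_j$ are positive, we can rescale the $a_j$ and $\gamma_j$ by positive factors to obtain
\begin{equation}\label{e:MR}
a_1'=\gamma_1a_1+a_2\star a_3,\qquad a_2'=\gamma_2a_2+a_1\star a_3,\qquad a_3'=ba_3^2+a_1\star a_2+{\rm const},
\end{equation}
with $b>0$. For odd $2\pi$-periodic $p$ let $s(p)=\frac2\pi\int_0^\pi p\sin y\,dy$. Then $p\star\sin=-\frac12s(p)\cos$.

\begin{lemma}\label{L:MR}
System \eqref{e:MR} has a solution
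\[
\gamma=0,\qquad a_1=a_2=r\sin y,\qquad a_3=-p(y),
\]
with $r>0$ and $p$ odd and $2\pi$-periodic. Its linearization in $(a,\gamma)$ at this solution has no nonzero solution $(\dot a,\dot\gamma)$ for which $\dot a_1$ and $\dot a_2$ are orthogonal to $\cos y$.
\end{lemma}

\begin{proof}
The ansatz solves \eqref{e:MR} if $s(p)=2$ and
\begin{equation}\label{e:Ric}
p'+bp^2=h\cos y+C,\qquad h=r^2/2 .
\end{equation}
For $h\ge0$, let $\varphi>0$ be the $2\pi$-periodic ground state of $-\partial_y^2+bh\cos y$. It is even and depends smoothly on $h$. The function $p=\varphi'/(b\varphi)$ is odd, solves \eqref{e:Ric}, and vanishes when $h=0$. Its derivative $q=\partial_hp$ satisfies
\[
(\varphi^2q)'=\varphi^2(\cos y+{\rm const}),\qquad q(0)=q(\pi)=0 .
\]
The right side has integral zero on $(0,\pi)$, so it changes sign there exactly once, from positive to negative. Hence $q>0$ on $(0,\pi)$. It follows that $s(q)>0$, and that $p>0$ on $(0,\pi)$ when $h>0$.

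Averaging \eqref{e:Ric} gives $C\ge0$, so $p'+bp^2\ge h/2$ on $(0,\pi/3)$. By comparison, $p\ge\sqrt{h/(2b)}\tanh(y\sqrt{hb/2})$ on that interval. Thus $s(p)$ increases from $0$ to $\infty$ with $h$, and we choose $h$ so that $s(p)=2$.

Now let $(\dot a,\dot\gamma)$ solve the linearized system and satisfy the orthogonality conditions. At a frequency $\ell\ne0,\pm1$, the first two equations give
\[
|\ell|\,|\hat{\dot a}_1(\ell)|=|\hat p(\ell)|\,|\hat{\dot a}_2(\ell)|,\qquad
|\ell|\,|\hat{\dot a}_2(\ell)|=|\hat p(\ell)|\,|\hat{\dot a}_1(\ell)| .
\]
If $\ell\notin\Z$, then $\hat p(\ell)=0$. Otherwise $|\sin\ell y|<|\ell|\sin y$ on $(0,\pi)$, so $|\hat p(\ell)|<|\ell|s(p)/2=|\ell|$. In both cases these coefficients vanish, and hence $\dot a_j=r_j\sin y$ for $j=1,2$.

A periodic solution of $(\varphi^2f)'={\rm const}\cdot\varphi^2$ is a multiple of $\varphi^{-2}$, so it vanishes if it has zero mean. The third equation therefore gives $\dot a_3=-\frac r2(r_1+r_2)q$. The $\sin y$ components of the first two equations now give $\dot\gamma=0$. Their $\cos y$ components give
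\[
r_1-r_2=\tfrac14r^2s(q)(r_1+r_2)=r_2-r_1 .
\]
Since $s(q)>0$, we conclude that $r_1=r_2=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

\emph{Existence.} Let $Z_*\ne0$ be the field given by Lemma \ref{L:MR}. Let $\pi(Z)\in\R^2$ consist of the coefficients of $\cos(m_j\cdot x)\omega_j^\perp$ in $Z$, for $j=1,2$. By Lemma \ref{L:conv}, the maps
\[
(Z,\gamma)\mapsto\big(Z-T_N(Z,\gamma),\ \pi(Z)\big)
\]
of $X\times\R^2$ into itself converge in $C^1$ on bounded sets. The limit map vanishes at $(Z_*,0)$. Its derivative there is a compact perturbation of the identity and is injective by Lemma \ref{L:MR}, so it is invertible. The contraction principle gives zeros $(Z_N,\gamma^N)\to(Z_*,0)$ for all large $N$.

Put $\phi_N=\phi^{\gamma^N/N}$ and $u_N=\phi_N+V+w(V)$, where $V=N^{-1}Z_N(\cdot/N)\ne0$. Then $u_N$ is a steady solution of zero mean with force $F_N$, it is smooth by elliptic regularity, and $0<|u_N-\phi_N|_1\lesssim1/N$. This proves (ii), and (i) follows from Lemma \ref{L:small}.

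\medskip\noindent\emph{Instability.} We seek an eigenvalue $\lambda=\Lambda/N^2$ of the linearization about $u_N$, with $\Lambda$ in a compact subset of $\{\Re\Lambda>0\}$. We eliminate the frequencies $|k|\ge\frac12$ as before, with $K_\lambda=K_0+O(N^{-2})$ in place of $K_0$. The result is the linearization of \eqref{e:red} at $Z_N$, with two changes. The denominator becomes $\delta_N(m)+\Lambda/|m|$, and $\partial_ZQ_N$ acquires an error of norm $O(1/N)$.

We write this problem as $\dot Z=M_N(\Lambda)\dot Z$ on the complexification of $X$. The operators $M_N(\Lambda)$ have finite rank and are holomorphic in $\Lambda$. As in Lemma \ref{L:conv}, they converge in norm, locally uniformly, to compact operators $M_\infty(\Lambda)$. With $\kappa_j=1/(\nu_j|m_j|^2)$, the limit problem reads
\begin{align*}
\kappa_j\Lambda\dot a_j&=\dot a_j''-(\dot a_k\star a_3+a_k\star\dot a_3)',\qquad\{j,k\}=\{1,2\},\\
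\kappa_3\Lambda\dot a_3&=\dot a_3''-(2ba_3\dot a_3+\dot a_1\star a_2+a_1\star\dot a_2)' .
\end{align*}

The operator $f\mapsto f''+2b(pf)'=(\varphi^{-2}(\varphi^2f)')'$ is self-adjoint and negative definite on the odd $2\pi$-periodic functions in $L^2(\varphi^2dy)$. So the equation
\[
\kappa_3\Lambda q_\Lambda-q_\Lambda''-2b(pq_\Lambda)'=\sin y
\]
has an odd solution that is continuous and bounded in $\Lambda\ge0$, with $q_0=q$. Put $\mu(\Lambda)=\frac14r^2s(q_\Lambda)$. The ansatz $\dot a_j=r_j\sin y$ for $j=1,2$ and $\dot a_3=-\frac r2(r_1+r_2)q_\Lambda$ yields a nonzero solution whenever
\[
(1+\kappa_1\Lambda-\mu)(1+\kappa_2\Lambda-\mu)-(1+\mu)^2=0 .
\]
The left side equals $-4\mu(0)<0$ at $\Lambda=0$ and is positive for large $\Lambda$. It therefore has a root $\Lambda_*>0$.

Since $\|M_\infty(\Lambda)\|\to0$ as $\Lambda\to+\infty$, the analytic Fredholm theorem shows that $I-M_\infty$ is invertible on a small circle about $\Lambda_*$. Suppose that $I-M_N$ were invertible inside this circle for infinitely many $N$. The maximum principle would bound the inverses at $\Lambda_*$ uniformly, and $I-M_\infty(\Lambda_*)$ would be injective, which it is not. Hence $u_N$ has an unstable eigenvalue for all large $N$.

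\medskip\noindent\emph{Dimension.} Fix such an $N$, rescale the period of $u_N$ to $2\pi$, and form the operators $L(\rho,\omega)$ of Section \ref{S:bloch} with this flow in place of $\phi$. At $\rho=0$ they have an eigenvalue with positive real part. By continuity the same holds for all $\omega$ and all $\rho\le\rho_1$, for some $\rho_1>0$. The eigenfunctions are solenoidal, because the spectrum on the quotient is nonpositive. At least $c_Nn^2$ points of $\cZ_n$ satisfy $|\xi|\le\rho_1$. So the unstable manifold of $u_N$ on $\T_{nN}$ has dimension at least $c_Nn^2$. The global attractor contains the unstable manifold of every equilibrium \cite{BV}, and (iii) follows.\qed

\section{Towards the Global Dynamics}\label{S:open}

Theorem \ref{T:main} settles (B) by a counterexample, and it says nothing about typical forces. Our construction needs a chiral flow, so it does not apply to flows with a mirror symmetry. The force $F_N$ is also adjusted to $N$, by an amount $o(1/N)$. A single such force serves for all multiples of $N$, but we do not know whether one small force defeats global stability in every large box. Without the adjustment we expect the pattern to drift slowly, and one would have to construct an invariant torus in place of an equilibrium.

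We also do not know where the unstable manifold of $u_N$ leads, and in particular whether these forces have a second stable state. Finally, for three-dimensional flows without parity there are two critical solenoidal modes, coupled at first order. Lemma \ref{L:crit}(iv) then requires a hypothesis on that coupling in addition to the location of the spectrum.

\appendix
\section{Proof of Proposition \ref{P:real}}

We identify $\R^2$ with $\C$, and write $p\times q=p^\perp\cdot q$. Let $\sigma=\Sigma_{11}-\Sigma_{22}+2i\Sigma_{12}$ represent the trace-free part of $\Sigma(U)$, so that $\omega^\perp\cdot\Sigma\omega=\frac12\Im(\sigma\bar\omega^2)$. Expand
\[
\sigma(U)=\sigma(0)+A\bar U+BU+\zeta U^2+\mu|U|^2+\eta\bar U^2+O(|U|^3).
\]
The \emph{jet} $J(\phi)=(A,B,\zeta,\mu,\eta)\in\C^5$ is real analytic in small $\phi$. The quantities in \eqref{e:triad} are real-linear functions of it. In particular,
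\[
2\Omega(\omega)=\Re(B\bar\omega-A\bar\omega^3).
\]

\medskip\noindent\emph{Step 1: the target.} For the equilateral triad $\omega_j=e^{2\pi ij/3}$ we have $\omega_k\omega_l=\omega_j^2$ and $2\Re(\omega_k\bar\omega_l)=-1$. Since $\omega^\perp=i\omega$, this gives
\[
2b_j=\Im(-\zeta+\mu\bar\omega_j^2-\eta\bar\omega_j^4),\qquad
2c_j=\Im(-2\zeta-\mu\bar\omega_j^2-2\eta\bar\omega_j^4).
\]
Thus, for $R>0$ and any real $K$, the jet
\begin{equation}\label{e:target}
A=iR^4,\qquad B=0,\qquad\zeta=1+KR^2-iR^3,\qquad\mu=\tfrac43iR^3,\qquad\eta=-\tfrac23iR^3
\end{equation}
has $\Omega(\omega_j)=0$, $c_j=R^3$ and $2b_j=R^3(1+2\Re\omega_j)$. So it satisfies \eqref{e:triad}.

\medskip\noindent\emph{Step 2: expansion in the amplitude.} Write $\phi=\nabla^\perp\psi$ and $u^U=U+\nabla^\perp\Psi$, and put $x_k=k\cdot U/|k|^2=\Re(U/k)$. The steady vorticity equation and the stress are
\begin{equation}\label{e:cell}
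(1+ix_k)\Psi_k=\psi_k+\mathcal B(\Psi,\Psi)_k-\mathcal B(\psi,\psi)_k,\qquad
\sigma=U^2-\sum_kk^2\Psi_k\Psi_{-k},
\end{equation}
where
\[
\mathcal B(f,g)_k=\frac1{2|k|^4}\sum_{p+q=k}(p\times q)(|q|^2-|p|^2)f_pg_q .
\]
A superscript $(r)$ denotes the part of degree $r$ in $\psi$. We use three symmetries.
\begin{itemize}
\item By translation invariance, the frequencies in each monomial of $J$ sum to zero.
\item Conjugating all $\psi_k$ replaces $\sigma(U)$ by $\sigma(-U)$. So each monomial enters $A$ and $B$ only through its imaginary part.
\item Rotating all frequencies by $\pi/2$ multiplies $A$ by $-i$ and $B$ by $i$. Dilating them by $M$ multiplies $A$ and $B$ by $M$. Neither operation changes $\zeta$.
\end{itemize}

At second order, $\sigma^{(2)}=-\sum k^2|\psi_k|^2/(1+x_k^2)$. Hence $A^{(2)}=B^{(2)}=0$ and
\begin{equation}\label{e:ord2}
(\zeta,\mu,\eta)^{(2)}=\frac14\sum_k|\psi_k|^2\,\mathbf v(k),\qquad
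\mathbf v(k)=\big(1,\ 2k/\bar k,\ k^2/\bar k^2\big)\in\R\times\C^2 .
\end{equation}

At third order, consider a triad $k_1,k_2,k_3$ of frequencies, with indices taken modulo $3$. Put $z=\psi_{k_1}\psi_{k_2}\psi_{k_3}$, $x_j=x_{k_j}$ and $\beta_j=|k_{j+2}|^2-|k_{j+1}|^2$. By \eqref{e:cell}, this triad and its negative contribute
\[
\sigma^{(3)}=-4(k_1\times k_2)\sum_j\frac{\beta_j}{\bar k_j^2(1+x_j^2)}
\Re\Big(\frac z{(1+ix_{j+1})(1+ix_{j+2})}-z\Big).
\]
Up to $O(|U|^3)$, the real part equals
\[
(x_{j+1}+x_{j+2})\Im z-(x_{j+1}^2+x_{j+1}x_{j+2}+x_{j+2}^2)\Re z .
\]
Let $H=\sum_j\beta_jk_j^2/\bar k_j^2$. Using $\sum k_j=0$ and $\sum\beta_j=0$, we find
\[
A^{(3)}=0,\qquad
B^{(3)}=\frac{2(k_1\times k_2)H}{k_1k_2k_3}\Im z,\qquad
\zeta^{(3)}=\frac{(k_1\times k_2)(k_1^2+k_1k_2+k_2^2)H}{(k_1k_2k_3)^2}\Re z .
\]
For the block of frequencies $\mathsf T=(1,\,2i,\,-1-2i)$ we have $k_1\times k_2=2$, $\beta=(1,-4,3)$, $H=-\frac{24}{25}(4+3i)$ and $k_1k_2k_3=4-2i$. Therefore
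\begin{equation}\label{e:ord3}
A^{(3)}=0,\qquad B^{(3)}=-\tfrac{48}{25}(1+2i)\Im z,\qquad\Im\zeta^{(3)}=\tfrac{36}{25}\Re z .
\end{equation}

To obtain $A\ne0$ we must go to fourth order. By \eqref{e:cell}, the derivative $\chi=\partial_{\bar U}\Psi|_{U=0}$ satisfies
\[
\chi_k=-\frac{i\psi_k}{2\bar k}+2\mathcal B(\psi,\chi)_k,\qquad A=-2\sum_kk^2\psi_{-k}\chi_k .
\]
Iterating twice, and writing $l=k_1+k_2\ne0$, we get
\[
A^{(4)}=i\sum_{k_1+\dots+k_4=0}
\frac{(k_2\times k_1)(|k_1|^2-|k_2|^2)}{\bar k_1|l|^4}\cdot
\frac{(k_3\times l)(|l|^2-|k_3|^2)}{\bar k_4^2}\,\psi_{k_1}\psi_{k_2}\psi_{k_3}\psi_{k_4}.
\]
Take the block $\mathsf Q=(1,\,i,\,-2-i)$ and the monomial $z'=\psi_1^2\psi_i\psi_{-2-i}$. The only nonzero terms with this monomial have $\{k_1,k_2\}=\{1,-2-i\}$ and $\{k_3,k_4\}=\{1,i\}$. Summed over the two orderings of each pair, the first fraction gives $-(3-i)/5$ and the second gives $2$. The monomial $\overline{z'}$ has the opposite coefficient. Hence
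\begin{equation}\label{e:ord4}
A^{(4)}=\tfrac45(3-i)\Im z' .
\end{equation}

\medskip\noindent\emph{Step 3: attaining the target.} If $k/\bar k$ runs through the fifth roots of unity, the five vectors $\mathbf v(k)$ form a basis of $\R\times\C^2$ with sum $(5,0,0)$. By approximation there are $n_1,\dots,n_5\in\Z^2$ such that the $\mathbf v(n_j)$ form a basis in which $(1,0,0)$ has positive coordinates.

Consider the nine blocks $\mathsf T$, $i\mathsf T$, $\mathsf Q$, $i\mathsf Q$, $(n_1),\dots,(n_5)$, and dilate them by successive powers of a large integer. Any vanishing sum of at most four of the resulting frequencies and their negatives then splits into vanishing sums within single blocks. So the only monomials of degree at most four in $J$ are products of factors $|\psi_k|^2$, the monomials $z$ and $z'$ of the first four blocks, and their conjugates. Let $\mathcal P$ be the space of real solenoidal fields with these frequencies and their negatives.

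For $p\in\R^5$ and $y\in(0,\infty)^5$, give the blocks the amplitudes
\[
R(1,1,p_1+iRp_2),\qquad R(1,1,iRp_3),\qquad R(1,1,ip_4),\qquad R(1,1,ip_5),\qquad R\sqrt{y_j}\quad(1\le j\le5),
\]
and set $\psi_{-k}=\overline{\psi_k}$. By Step 2, the rescaled jet
\[
\tilde J_R(p,y)=\Big(R^{-4}A,\ R^{-4}B,\ R^{-3}\Im\zeta,\ R^{-2}(\Re\zeta-1,\mu,\eta)\Big)
\]
extends smoothly to $R=0$, where it is triangular:
\begin{itemize}
\item by \eqref{e:ord3} and \eqref{e:ord4}, its first component is an invertible linear function of $(p_4,p_5)$;
\item by \eqref{e:ord3}, its second is an invertible linear function of $(p_2,p_3)$ plus a function of $(p_4,p_5)$;
\item its third is $\frac{36}{25}p_1$;
\item by \eqref{e:ord2}, its last is $\frac12\sum y_j\mathbf v(n_j)$ plus a function of $p$.
\end{itemize}
The rescaled target \eqref{e:target} tends to $(i,0,-1,(K,0,0))$ as $R\to0$. The first three components determine $p$. The last then determines $y$, whose entries are positive once $K$ is fixed large enough. The derivative of $\tilde J_0$ is invertible at this point. By the implicit function theorem, for every small $R>0$ the jet \eqref{e:target} is attained at a flow in $\mathcal P$ of size $O(R)$ at which $J|_{\mathcal P}$ is a submersion.

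\medskip\noindent\emph{Step 4: an integer triad.} Fix $R$ so small that this flow has Wiener norm less than $\eps$. By Step 3, $J|_{\mathcal P}$ has a smooth right inverse near \eqref{e:target}. The five equalities in \eqref{e:triad} are linear conditions on the jet, with coefficients continuous in the $\omega_j$. They are independent at the equilateral triad: the three numbers $\Omega(\omega_j)$ can be prescribed by varying $(A,B)$, and $(b_1,b_2)$ by varying $\mu$. The other conditions in \eqref{e:triad} are open. So for any triad in $\Z^2$ with directions close enough to $e^{2\pi ij/3}$, some jet near \eqref{e:target} satisfies \eqref{e:triad}. We vary its components $(A,B)$ linearly in $\tau$ so that $(\Omega(\omega_j))_j=(\tau_1,\tau_2,0)$. Applying the right inverse gives the family $\phi^\tau$.\qed

\begin{thebibliography}{99}\small

\bibitem{BV} A.~V. Babin and M.~I. Vishik. \emph{Attractors of Evolution Equations}. North-Holland, 1992.

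\bibitem{CDMV} M.~Colombo, M.~Dolce, R.~Montalto and P.~Ventura. Long-wave instability of periodic shear flows for the 2D Navier--Stokes equations. arXiv:2509.18070, 2025.

\bibitem{CFT} P.~Constantin, C.~Foias and R.~Temam. On the dimension of the attractors in two-dimensional turbulence. \emph{Phys. D} 30:284--296, 1988.

\bibitem{Cr} A.~D.~D. Craik. \emph{Wave Interactions and Fluid Flows}. Cambridge University Press, 1985.

\bibitem{DCG} D.~Darrow, E.~Carlson and D.~Goluskin. Quartic Lyapunov functions for global fluid stability. arXiv:2606.18232, 2026.

\bibitem{DF} B.~Dubrulle and U.~Frisch. Eddy viscosity of parity-invariant flow. \emph{Phys. Rev. A} 43:5355--5364, 1991.

\bibitem{FSS} U.~Frisch, Z.~S. She and P.~L. Sulem. Large-scale flow driven by the anisotropic kinetic alpha effect. \emph{Phys. D} 28:382--392, 1987.

\bibitem{FGC} F.~Fuentes, D.~Goluskin and S.~Chernyshenko. Global stability of fluid flows despite transient growth of energy. \emph{Phys. Rev. Lett.} 128:204502, 2022.

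\bibitem{GVF} S.~Gama, M.~Vergassola and U.~Frisch. Negative eddy viscosity in isotropically forced two-dimensional flow: linear and nonlinear dynamics. \emph{J. Fluid Mech.} 260:95--126, 1994.

\bibitem{HJP} M.~Haragus, M.~A. Johnson and W.~R. Perkins. Linear modulational and subharmonic dynamics of spectrally stable Lugiato--Lefever periodic waves. \emph{J. Differential Equations} 280:315--354, 2021.

\bibitem{He} D.~Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Springer, 1981.

\bibitem{JP} M.~A. Johnson and W.~R. Perkins. Subharmonic dynamics of wave trains in reaction-diffusion systems. \emph{Phys. D} 422:132891, 2021.

\bibitem{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, 1966.

\bibitem{K84} T.~Kato. Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions. \emph{Math. Z.} 187:471--480, 1984.

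\bibitem{Liu} V.~X. Liu. A sharp lower bound for the Hausdorff dimension of the global attractors of the 2D Navier--Stokes equations. \emph{Comm. Math. Phys.} 158:327--339, 1993.

\bibitem{MR} A.~Majda and R.~Rosales. Resonantly interacting weakly nonlinear hyperbolic waves. I. \emph{Stud. Appl. Math.} 71:149--179, 1984.

\bibitem{MS} L.~D. Meshalkin and Ia.~G. Sinai. Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid. \emph{J. Appl. Math. Mech.} 25:1700--1705, 1961.

\bibitem{OZ} M.~Oh and K.~Zumbrun. Stability and asymptotic behavior of periodic traveling wave solutions of viscous conservation laws in several dimensions. \emph{Arch. Ration. Mech. Anal.} 196:1--20, 2010.

\bibitem{Sch98} G.~Schneider. Nonlinear stability of Taylor vortices in infinite cylinders. \emph{Arch. Ration. Mech. Anal.} 144:121--200, 1998.

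\bibitem{Sch99} G.~Schneider. Cahn--Hilliard description of secondary flows of a viscous incompressible fluid in an unbounded domain. \emph{Z. Angew. Math. Mech.} 79:615--626, 1999.

\bibitem{Se} J.~Serrin. On the stability of viscous fluid motions. \emph{Arch. Ration. Mech. Anal.} 3:1--13, 1959.

\bibitem{Si} G.~I. Sivashinsky. Weak turbulence in periodic flows. \emph{Phys. D} 17:243--255, 1985.

\bibitem{Y} V.~I. Yudovich. \emph{The Linearization Method in Hydrodynamical Stability Theory}. American Mathematical Society, 1989.

\end{thebibliography}

\end{document}
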